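# Optimal Pay-Your-Bid Allocation for Any Number of Buyers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest worst case efficiency loss achievable when divisible resources are sold to buyers who pay their bids. Proportional allocation retains 3/4 of the efficient welfare at equilibrium. Sanghavi and Hajek (2004) showed that the optimal guarantee among valid allocation rules is 7/8 for two buyers, and the optimum for three or more buyers has remained open. Our results show that it is 7/8 for every number of buyers. It is attained, at every pure Nash equilibrium and over any number of markets, by an explicit rule that discriminates against small bidders when one bidder has a clear lead. We also show that the rule previously proposed for many buyers has equilibria that retain only 2/3 of the efficient welfare.

## 1 Introduction

Bandwidth, processing time and lottery prizes are often shared in a simple way: each buyer commits a sum of money, and the operator divides the resource as a function of these sums. Such *pay-your-bid* mechanisms need only one number per buyer and resource, and each buyer knows her payment in advance. When bids are sunk, as in a contest, the allocation rule is the operator's only instrument.

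The standard rule is proportional allocation (Kelly 1997), whose price of anarchy is 4/3 (Johari and Tsitsiklis 2004). Sanghavi and Hajek (2004) asked for the best rule in a natural class of *valid* rules. For two buyers they found it, and its price of anarchy is 8/7. For more buyers they proposed an extension, and reported efficiencies of 0.8737 for three buyers and 0.8735 for four from numerical computations.

*This paper solves the design problem of Sanghavi and Hajek for every number of buyers.* Two effects make the general case difficult. A rule that is generous to small bidders lets a crowd of low-value buyers displace a high-value one. A rule that is harsh on them lets two incumbents keep out an entrant who values the resource more than they do.

This tension raises three questions. First, which valuations are worst for a given rule? Second, does the known extension of the two-buyer rule control both effects? Finally, must additional buyers cost any efficiency at all?

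### 1.1 Our Contributions

Our approach comes from the study of networked Cournot platforms by Pang et al. (2019). They linearize costs at equilibrium, which decouples the markets, and then reduce the loss in each market by discriminating against marginal participants. Their platform knows the costs and can exclude firms outright. Our operator sees only bids, so the discrimination must be driven by the bids, and it must be gradual enough to keep each buyer's problem concave.

We begin with general allocation rules (Section 3). Linear valuations in a single market are the worst case (Lemma 1), and no valid rule has a price of anarchy below 8/7 (Theorem 1). Both statements are modest extensions of known results.

We then examine the many-buyer rule of Sanghavi and Hajek (Section 4). Its price of anarchy is at least 3/2 once there are three buyers (Proposition 2), so the numerical values above are not guarantees over all equilibria. To our knowledge, the best such guarantee previously proved for arbitrarily many buyers is the 3/4 of proportional allocation.

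Our main result concerns a new rule, the *surcharge rule* (Section 5). It is valid, and its price of anarchy is exactly 8/7 for every number of buyers and markets (Theorem 2). It is therefore optimal. Its guarantee of 7/8 also exceeds the numerical values reported for the earlier rule.

### 1.2 Related Literature

Our work relates to (i) the efficiency of pay-your-bid mechanisms, and (ii) the design of other mechanisms with scalar bids.

**Pay-your-bid mechanisms.** The linearization argument originates with Johari and Tsitsiklis (2004, 2005). Sanghavi and Hajek (2004) used it to optimize over allocation rules, and theirs is the work closest to ours. Our rule coincides with theirs when only two buyers bid. Syrgkanis and Tardos (2013) and Caragiannis and Voudouris (2016) study proportional allocation under broader equilibrium concepts. Caragiannis and Voudouris (2021) compare allocation rules when buyers have budgets. Christodoulou et al. (2015) show that awarding a single item to the highest bidder gives a price of anarchy of about 1.185 over mixed equilibria. They also turn proportional allocation into a 3/4-efficient multi-unit auction.

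**Other payment rules.** Efficient equilibria become possible when a buyer's payment may depend on the other bids (Maheswaran and Başar 2006, Yang and Hajek 2007, Johari and Tsitsiklis 2009). Recently, Caragiannis et al. (2026) approached full efficiency with a uniform unit price. None of these efficient designs is pay-your-bid.

## 2 Preliminaries

There are $n\ge2$ buyers and a finite nonempty set $M$ of markets, each with one unit of a divisible resource. Buyer $i$ bids $w_{ij}\ge0$ in market $j$, pays this amount, and receives a share $x_{ij}$. Her value for the bundle $x_i=(x_{ij})_{j\in M}$ is $U_i(x_i)$.

**Assumption 1.** Each $U_i:[0,1]^M\to\mathbb R_+$ is continuous, concave and nondecreasing.

Valuations need not be differentiable, or additive across markets.

### 2.1 Allocation Rules

Every market applies the same rule $\tau:\mathbb R_+^n\to[0,1]^n$ to its own bids. We drop the index $j$ when discussing one market. The following class is that of Sanghavi and Hajek (2004).

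**Definition 1 (Valid Rule).** A rule $\tau$ is *valid* if it has the following properties.

- **(V1)** $\tau_i(w)=0$ if $w_i=0$, and $\sum_i\tau_i(w)=1$ if $w\ne0$.
- **(V2)** If $w_{-i}\neq0$, then $\tau_i(\cdot,w_{-i})$ is differentiable, strictly increasing and concave on $[0,\infty)$.
- **(V3)** Permuting the bids permutes the shares in the same way.
- **(V4)** $\tau(\lambda w)=\tau(w)$ for all $\lambda>0$.

A bid vector is *contested* if it has at least two positive entries. At such a vector, the *marginal share* of buyer $i$ is
$$s_i(w):=\frac{\partial\tau_i}{\partial w_i}(w).$$
It is positive and finite by (V2).

### 2.2 Competition Model

The payoff of buyer $i$ is $U_i(x_i)-\sum_jw_{ij}$. An *equilibrium* is a bid profile at which no buyer can raise her payoff by changing her own bids, that is, a pure Nash equilibrium. Social welfare is $\mathrm{SW}(x):=\sum_iU_i(x_i)$. Its maximum over feasible allocations is $\mathrm{SW}^*$.

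**Definition 2 (Price of Anarchy).** The price of anarchy $\rho_n(\tau)$ is the supremum of $\mathrm{SW}^*/\mathrm{SW}(x)$ over all valuation profiles satisfying Assumption 1 and all equilibrium allocations $x$. We set $0/0:=1$.

Lemma 1 below shows that this quantity does not depend on $M$. Equilibria exist as soon as there is competition in each market.

**Proposition 1.** *Let $\tau$ be valid and continuous on $\mathbb R^n_+\setminus\{0\}$. Suppose that, for each market, at least two valuations are strictly increasing in the share of that market. Then an equilibrium exists.*

### 2.3 Illustrative Applications

*Bandwidth.* Markets are links. A buyer who sends traffic along a route $J\subseteq M$ has valuation $u_i(\min_{j\in J}x_{ij})$, where $u_i$ is nonnegative, continuous, concave and nondecreasing. Our efficiency bound covers every equilibrium of this game, although Proposition 1 need not apply to it.

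*Multi-unit auctions.* With $k$ identical items, one can round the quantities $kx_i$ randomly to adjacent integers while preserving their means and their sum, as in Christodoulou et al. (2015). If marginal values are nonnegative and decreasing, the expected value of buyer $i$ satisfies Assumption 1 as a function of $x_i$.

## 3 General Allocation Rules

We first record the benchmark that an optimal rule should meet.

**Theorem 1.** *Every valid rule satisfies $\rho_n(\tau)\ge8/7$. The same bound holds without (V3) and (V4), provided $\tau(w_1,w_2,0,\dots,0)$ is continuously differentiable for $w_1,w_2>0$.*

The first statement is due to Sanghavi and Hajek (2004). The second shows that neither asymmetry nor dependence on the scale of the bids would help.

### 3.1 Worst-Case Valuation Profiles

The next lemma is the counterpart of the worst-case cost lemma of Pang et al. (2019). It removes both the valuations and the coupling between markets from the design problem.

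**Lemma 1.** *If $\tau$ satisfies (V1) and (V2), then*
$$\rho_n(\tau)=\sup_{w\text{ contested}}\ \frac{\max_i 1/s_i(w)}{\sum_i\tau_i(w)/s_i(w)}.\tag{1}$$

Here $1/s_i(w)$ is the slope of a linear valuation for which $w_i$ is a best response. The maximum ranges over all buyers, including those who bid nothing. This matters in the next section.

## 4 The Sanghavi–Hajek Rule

With $z=\max_kw_k$, the rule proposed by Sanghavi and Hajek is
$$\tau^{\rm SH}_i(w)=\frac{w_i}{z}\int_0^1\prod_{k\ne i}\Big(1-t\,\frac{w_k}{z}\Big)\,dt .$$
For two buyers with bids $y\le z$, it gives the lower bidder the share $y/(2z)$.

**Proposition 2.** *For every $n\ge3$, $\rho_n(\tau^{\rm SH})\ge3/2$.*

The loss comes from blocked entry. When two incumbents each bid 1, they pay 2 per unit of the resource, while an entrant must pay 3. An entrant with value 3 may therefore stay out although the incumbents have value 2. A good rule should treat entrants well when the top two bids are close.

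## 5 The Surcharge Rule

Our rule starts from the proportional unit price, which is the sum of the bids. It adds a surcharge for everyone except the highest bidder. Let $h$ be the one-sided Huber function
$$h(t):=\begin{cases}0,&t\le0,\\ t^2/2,&0\le t\le1,\\ t-1/2,&t\ge1.\end{cases}$$

**Definition 3 (Surcharge Rule).** Let $w$ be contested. Choose a highest bidder $\ell$, the *leader*, and call the other buyers *followers*. Let $z=w_\ell$ and $B=\sum_{k\ne\ell}w_k$. For a follower $i$, let $m_i$ be the largest bid of a buyer outside $\{i,\ell\}$, or $0$ if there is none. Her unit price is
$$\pi_i:=z+B+B\left[h\Big(\frac{z-m_i}{B}\Big)-h\Big(\frac{w_i-m_i}{B}\Big)\right].\tag{2}$$
The shares are
$$\tau_i^*(w):=\frac{w_i}{\pi_i}\quad(i\neq\ell),\qquad \tau^*_\ell(w):=1-\sum_{i\ne\ell}\frac{w_i}{\pi_i}.$$
If $w$ is not contested, the shares are determined by (V1).

When the highest bid is tied, the bracket in (2) vanishes for every follower. The allocation is then proportional, so the choice of leader is immaterial.

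**Theorem 2.** *For every $n\ge2$, the surcharge rule is valid, is continuous away from $w=0$, and satisfies*
$$\rho_n(\tau^*)=\frac87 .$$

Together with Theorem 1, this resolves the design problem.

**Corollary 1.** *For any number $n\ge 2$ of buyers and any number of markets, the largest fraction of the efficient welfare that a valid rule can guarantee at every equilibrium is exactly $7/8$.*

### 5.1 Why the Surcharge Works

Normalize $B=1$, and consider linear valuations for which the leader has the highest value. Each follower obtains at least as much value as she pays. It follows that the fraction of welfare lost is at most
$$\sum_{i\ne\ell}w_i\,\frac{\pi_i-\partial\pi_i/\partial z}{\pi_i^2}.$$
Under proportional allocation $\partial\pi_i/\partial z=1$, and $(\pi-1)/\pi^2$ can reach $1/4$. Under (2), $\partial\pi_i/\partial z=2$ once the lead is large, and $(\pi-2)/\pi^2$ never exceeds $1/8$.

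The surcharge thus handles a crowd of small buyers, and its absence at ties removes the barrier to entry seen in Section 4. The work lies in showing that the transition between these regimes preserves both concavity and efficiency.

### 5.2 Validity and Efficiency Loss

**Lemma 2.** *The rule $\tau^*$ is valid and is continuous on $\mathbb R^n_+\setminus\{0\}$.*

**Lemma 3.** *Under $\tau^*$, every contested bid vector satisfies*
$$\Big(\min_is_i\Big)\sum_i\frac{\tau_i^*}{s_i}\ \ge\ \frac78 .$$

Theorem 2 follows from Lemmas 1–3 and Theorem 1. Lemma 3 can be proved for all $n$ at once because every buyer below the top two faces the same unit price. After normalization, only three parameters remain.

## 6 Conclusion and Future Work

Additional buyers and markets do not worsen the optimal guarantee of pay-your-bid allocation. Linearization reduces the design problem to one inequality in one market, and a surcharge that grows with the highest bidder's lead satisfies this inequality with the two-buyer constant.

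Our results concern pure equilibria under complete information, and we make no claim of uniqueness. Finding the optimal rule for Bayes–Nash or coarse correlated equilibria is a natural next question. So is the convergence of bidding dynamics under the surcharge rule.

## Appendix A: Proofs from Section 2

### A.1 Proof of Proposition 1

Let $H=1+\max_iU_i(1,\dots,1)$, and restrict all bids to $[\epsilon,H]$, where $0<\epsilon<1$. The strategy sets are compact and convex. Each payoff is continuous in the profile and concave in the buyer's own bids. Any such game has a pure equilibrium (Rosen 1965), which we denote by $w^\epsilon$. Pass to a sequence $\epsilon\to0$ along which the bids converge to $w$ and the allocations converge to $x$.

Suppose that all bids in some market $j$ tend to zero. Of two buyers whose valuations are strictly increasing in market $j$, one, say $i$, has $x_{ij}\le1/2$. If she changes her bid there to a fixed $\beta\in(0,1)$, her share tends to 1. Her limiting gain in value is positive and independent of $\beta$, so for small $\beta$ this deviation is eventually profitable. This is a contradiction.

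Every market therefore has a positive bid in $w$. By continuity of $\tau$, no deviation from $w$ to bids in $(0,H]^M$ is profitable. A deviation containing zero bids is not profitable either, since raising them slightly reduces no share and costs arbitrarily little. In particular, payoffs at $w$ are nonnegative. A bid above $H$ gives a negative payoff, so $w$ is an equilibrium. ∎

## Appendix B: Proofs from Section 3

### B.1 Proof of Lemma 1

Let $\hat\rho\ge1$ denote the right side of (1). Given a contested $w$, take $U_i(x_i)=\sum_jx_{ij}/s_i(w)$, and let the bids be $w$ in every market. Each payoff is concave in the buyer's own bids and has zero gradient there. This is an equilibrium with the ratio in (1), so $\rho_n(\tau)\ge\hat\rho$.

Conversely, consider any equilibrium, with allocation $x$. No market has exactly one positive bid, since that bid could be halved without changing the allocation. Let $a_{ij}$ be the reciprocal of buyer $i$'s marginal share in market $j$ if that market is contested, and let $a_{ij}=0$ if all its bids are zero. We claim that
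$$U_i(x_i')\le U_i(x_i)+\sum_ja_{ij}(x'_{ij}-x_{ij})\qquad\text{for all }x_i'\in[0,1]^M.\tag{3}$$

For small $\theta>0$, buyer $i$ can obtain at least the bundle $x_i+\theta(x_i'-x_i)$. In a contested market, (V1) and (V2) let her do so by changing her bid by $\theta a_{ij}(x'_{ij}-x_{ij})+o(\theta)$. In any other market she bids $\theta^2$. By concavity and monotonicity, her value changes by at least $\theta(U_i(x_i')-U_i(x_i))$. The deviation is not profitable, so dividing by $\theta$ and letting $\theta\to0$ gives (3).

Set $\mu_i:=U_i(x_i)-\sum_ja_{ij}x_{ij}$. Taking $x_i'=0$ in (3) shows that $\mu_i\ge0$. Applying (3) to an efficient allocation gives
$$\mathrm{SW}^*\le\sum_i\mu_i+\sum_j\max_ia_{ij}\le\hat\rho\Big(\sum_i\mu_i+\sum_{i,j}a_{ij}x_{ij}\Big)=\hat\rho\,\mathrm{SW}(x).\qquad∎$$

### B.2 Proof of Theorem 1

Let only buyers 1 and 2 bid, and name them so that $f(z,y):=\tau_2(z,y,0,\dots,0)$ satisfies $f(1,1)\ge1/2$. For a valid rule, $f(z,y)=f(1,y/z)$. A differentiable concave function of one variable is continuously differentiable, so $f$ is $C^1$ on $(0,\infty)^2$ under either hypothesis.

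The function $f$ is strictly increasing in $y$ and strictly decreasing in $z$. Concavity gives $f(1,1/2)\ge1/4$. Thus, for each $z\in(0,1]$, there is a unique $\gamma(z)\in(0,1/2]$ with $f(z,\gamma(z))=1/4$. By the implicit function theorem, $\gamma'(z)=s_1/s_2$ at this bid vector. Lemma 1 gives
$$\rho_n(\tau)\ge\frac{1/s_1}{3/(4s_1)+1/(4s_2)}=\frac4{3+\gamma'(z)}.$$
By the mean value theorem on $[\epsilon,1]$, some $z$ has $\gamma'(z)\le1/(2(1-\epsilon))$. Letting $\epsilon\to0$ gives $\rho_n(\tau)\ge8/7$. ∎

## Appendix C: Proofs from Section 4

### C.1 Proof of Proposition 2

Take one market, linear valuations with slopes $(2,2,3,\dots,3)$, and bids $(1,1,0,\dots,0)$. Every buyer has payoff zero.

If buyer 1 or 2 bids $y$, her share is $y/2$ for $y\le1$, and $1-1/(2y)\le y/2$ for $y\ge1$. If any other buyer bids $y$, her share is $y/3$ for $y\le1$. For $y\ge1$ it is
$$1-\frac1y+\frac1{3y^2}=\frac y3-\frac{(y-1)^3}{3y^2}\le\frac y3 .$$
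No deviation gives a positive payoff, so these bids form an equilibrium. Its welfare is 2, whereas $\mathrm{SW}^*=3$. ∎

## Appendix D: Proofs from Section 5

### D.1 Proof of Lemma 2

Since $h$ is nondecreasing, $\pi_i\ge z+B$. Hence the leader's share is positive, and (V1) holds. Properties (V3) and (V4) are immediate.

For a fixed leader, the shares are continuous where $B>0$. They are also continuous as $B\to0$, because $\tau_i^*\le w_i/z$ for each follower. The formulas for different leaders agree at ties, so $\tau^*$ is continuous away from zero.

We verify (V2) in three parts.

*Part 1: The buyer is a follower.* Fix the other bids. Let $z>0$ be the largest of them, $m$ the second largest (or $0$ if there is none), and $C\ge m$ their sum excluding the largest. The buyer bids $y\in[0,z]$, so $B=y+C$. Write $\pi(y)$ for her price and $T(y)=y/\pi(y)$ for her share.

If $C=0$, then (2) gives $T(y)=y/(2z)$, which is linear. Suppose that $C>0$, and set
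$$\delta=\min\Big\{1,\frac{z-m}B\Big\},\qquad K=1-\frac{(y-m)^+}B\in(0,1].$$
Differentiating (2) gives
$$\pi'=\frac{1-\delta^2}2+\frac{K^2}2\in[0,1].\tag{4}$$
This is continuous in $y$, so $T$ is $C^1$. Except at the points where $y=m$ or $B=z-m$,
$$B\pi''=\delta^2\,\mathbf 1\{\delta<1\}-K^2\,\mathbf 1\{y>m\}.$$
Since $\pi\ge z+B\ge2y$,
$$-\pi^2T''=2\pi'\Big(1-\frac{y\pi'}\pi\Big)+y\pi''\ \ge\ \pi'(2-\pi')+y\pi''.\tag{5}$$

The right side is nonnegative when $\pi''\ge0$. If $\pi''<0$, then $y>m$, and there are two possibilities.

- If $\delta<1$, then $B\pi''=1-2\pi'$. As $y\le B$, the right side of (5) is at least $1-(\pi')^2\ge0$.
- If $\delta=1$, then $\pi'=K^2/2$ and $B\pi''=-K^2$. Also $K=(C+m)/B\le2C/B$, so $y/B\le1-K/2$. The right side of (5) is at least $K^2(K/2-K^2/4)\ge0$.

Thus $T$ is concave on $[0,z]$.

*Part 2: The buyer is the leader.* Fix the followers' bids, scaled so that $B=1$, and let the leader's bid $z$ vary. Each $\pi_i$ is $C^1$ in $z$, with
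$$\partial_z\pi_i=1+\min\{1,z-m_i\}>0.$$
The leader's marginal share is therefore positive.

For concavity it suffices that each $1/\pi_i$ is convex, that is, $\pi_i\,\partial_z^2\pi_i\le2(\partial_z\pi_i)^2$. Put $t=z-m_i\ge0$. If $t>1$, the left side is zero. If $t<1$, then $\partial^2_z\pi_i=1$ and
$$\pi_i\le1+m_i+t+t^2/2\le2+t+t^2/2\le2(1+t)^2,$$
as required.

*Part 3: The two ranges join smoothly.* Let the buyer tie with the highest other bid $z$. Scale so that $B=1$, let $m$ be the largest remaining bid, and put $e=z-m\in[0,1]$. Every price equals $1+z$.

By (4), her price as a follower has left derivative $(1-e^2)/2+(1-e)^2/2=1-e$. This also holds if $C=0$, where $e=1$. The left derivative of her share is therefore
$$\frac{1+z-z(1-e)}{(1+z)^2}=\frac{1+ze}{(1+z)^2}.$$
When she is the leader, the tied rival's price has derivative $1+e$. The other followers bid $1-z$ in total, and their prices have derivative 1. The right derivative of her share is therefore
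$$\frac{z(1+e)+(1-z)}{(1+z)^2}=\frac{1+ze}{(1+z)^2}.$$

Her marginal share is thus continuous and nonincreasing on $[0,\infty)$. It is positive for large bids by Part 2, and hence positive everywhere. ∎

### D.2 Proof of Lemma 3

The claim is invariant under scaling and permutation. Assume that $w_1\ge w_2\ge\dots\ge w_n$ and $B=\sum_{i\ge2}w_i=1$. Put
$$y=w_2,\qquad m=w_3,\qquad c=1-y,\qquad d=w_1-y,\qquad e=y-m,$$
with $m=0$ if $n=2$. Then $d\ge0$ and $0\le e\le y\le1$.

Buyers $i\ge3$ face the price $P$, and buyer 2 faces the price $R$, where
$$P=1+y+d+h(d),\qquad R=1+y+d+h(d+e)-h(e).$$
Convexity of $h$ gives $R\ge P$. The derivatives of these prices in $w_1$ are
$$p=1+\min\{1,d\},\qquad r=1+\min\{1,d+e\}.$$
By (4), the derivative of buyer 2's price in her own bid is
$$b=\frac{1-\min\{1,d+e\}^2}2+\frac{(1-e)^2}2\ \ge0.$$
Consequently,
$$\tau_1^*=1-\frac cP-\frac yR,\qquad s_1=\frac{cp}{P^2}+\frac{yr}{R^2},\qquad s_2=\frac{R-yb}{R^2}.$$

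For $i\ge3$, (4) and $w_i\le m$ give
$$s_i\ge\frac{P-m}{P^2}\ge\frac{1+d+e}{P^2}\ge s_1.$$
Writing $V=\sum_i\tau^*_i/s_i$, it remains to prove that $s_1V\ge7/8$ and $s_2V\ge7/8$.

Concavity and (V1) give $\tau_i^*/s_i\ge w_i$ for $i\ge3$. Also $\tau_2^*/s_2=y+y^2b/(s_2R^2)$. Hence
$$1-s_1V\ \le\ c\,\frac{P-p}{P^2}+y\,\frac{R-r}{R^2}-\frac{s_1}{s_2}\cdot\frac{y^2b}{R^2}.\tag{6}$$

**Case 1: $d+e\ge1$.** Put $\delta=\min\{1,d\}$ and $K=1-e=c+m$. Then $c\le K\le\delta$, $p=1+\delta$, $r=2$ and $b=K^2/2$. The prices are
$$P=1+y+2d-\delta+\frac{\delta^2}2,\qquad R=1+y+2d-\frac{K^2}2.$$
Their difference $t:=R-P=\delta-\delta^2/2-K^2/2$ lies in $[0,1/2]$. Since $y+d\ge1$ and $d\ge\delta$, we have $P\ge2+\delta^2/2$.

*Part 1: $s_2\ge s_1$.* The inequality $(1-\delta)(3-2\delta)\ge0$ gives $p/P\le4/5$. Therefore
$$p\Big(\frac{R^2}{P^2}-1\Big)=\frac pP\Big(2+\frac tP\Big)t\le\frac45\cdot\frac94\,t\le2t.$$
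Using $c\le\delta\le 1$ and $c+2y=1+y$, we obtain
$$s_1R^2\le c(1+\delta)+2t+2y\le1+y+2\delta-K^2\le1+y+2d-\frac{(1+y)K^2}2=s_2R^2.$$

*Part 2: $s_1V\ge7/8$.* Drop the last term of (6), and use the identity
$$\frac{X-a}{X^2}-\frac18=\frac{8(2-a)-(4-X)^2}{8X^2}.$$
Since $c+y=1$, it suffices to show that
$$c\,\frac{8(1-\delta)-(4-P)^2}{P^2}\le y\,\frac{(4-R)^2}{R^2}.\tag{7}$$

This is immediate if $d\ge1$. Otherwise, set
$$q=1-d,\qquad g=c+2q,\qquad k=\frac{1-q^2}2\in[0,1/2].$$
Then $4-P=g+k$ and $4-R=g+K^2/2\ge g$. Moreover, $t\le k$ and $R\ge2$, so $P^2/R^2\ge1-2t/R\ge1-k$. Thus (7) holds if
$$\Psi:=(1-c)(1-k)g^2+c(g+k)^2-8cq\ \ge0.$$
Substituting $8q=4(g-c)$ gives
$$\Psi=(1-k)g^2+ck(g^2+k+2g)-4cg+4c^2.$$
As $q\le g/2$, we have $g^2+k-g\ge\frac78g^2-g+\frac12>0$. Hence
$$\Psi\ge(1-k)g^2+3kcg-4cg+4c^2=(1-2k)(g-2c)^2+k(g^2-5cg+8c^2).$$
Both terms are nonnegative, the second because $5^2<4\cdot8$. This completes Case 1.

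**Case 2: $d+e<1$.** Put $q=1-d>e$, $A=y+d^2/2$ and $G=1+d+ye$. Now
$$P=1+d+A,\qquad R=P+de,\qquad b=(1+d)(q-e)+\frac{d^2}2.$$
Also $P-p=A$ and $R-r=A-eq$. The marginal shares satisfy
$$s_1R^2=G+c(1+d)\Big(\frac{R^2}{P^2}-1\Big),\qquad s_2R^2=G+(1+y)\,d\Big(e+\frac d2\Big).\tag{8}$$

*Part 1: $s_1V\ge7/8$.* Since $(1+y)(e+d/2)\le e+ye+d\le G$, equation (8) gives $s_2\le(1+d)s_1$. Therefore
$$\frac{s_1}{s_2}\,b\ge\frac b{1+d}\ge q-e+\frac{d^2}4.$$
Let $\kappa=q^2+d^2/4\le1$. Using $y\le1$ and then $e\le q$,
$$eq+y\Big(q-e+\frac{d^2}4\Big)\ge y\Big(q-de+\frac{d^2}4\Big)\ge\kappa y.$$
Substitute these bounds in (6). Since $A\ge\kappa y$ and $R\ge P$,
$$1-s_1V\le\frac{cA}{P^2}+\frac{y(A-\kappa y)}{R^2}\le\frac{A-\kappa y^2}{P^2}.$$
Equivalently,
$$s_1V\ge\frac78+\frac\Phi{8P^2},\tag{9}$$
where $\Phi:=P^2-8A+8\kappa y^2$. Expanding,
$$\Phi=(9-16d+10d^2)\,y^2-(6-2d-d^2)\,y+\Big(1+2d-2d^2+d^3+\frac{d^4}4\Big).$$

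As a quadratic in $y$, this has leading coefficient $1+8\kappa>0$. The negative of its discriminant is
$$32d-152d^2+240d^3-136d^4+24d^5+10d^6,$$
which equals
$$2d\Big[(1-2d)^2(16-12d+5d^2)+d^2(1-d)(3+3d-5d^2)\Big].$$
Every factor is nonnegative for $d\in[0,1]$. Hence $\Phi\ge0$, and $s_1V\ge7/8$.

*Part 2: $s_2V\ge7/8$.* By Part 1, we may assume that $\eta:=1-s_2/s_1>0$. We show that the slack in (9) is at least $\eta$.

Since $P\ge1+d$ and $A\ge e$, we have $(1+d)de\le2PA=2P(P-1-d)$. It follows that
$$(1+d)\Big(\frac{R^2}{P^2}-1\Big)=de\,\frac{(1+d)(2P+de)}{P^2}\le2de.$$
Together with (8) and $s_1R^2\ge1$, this gives
$$0<\eta\le(s_1-s_2)R^2\le(1-3y)\,de-\frac{d^2}2.\tag{10}$$
In particular, $y<1/3$ and $d<2e(1-3y)\le2y(1-3y)\le1/6$. Maximizing the right side of (10) over $d$ gives
$$\eta\le\frac{(1-3y)^2e^2}2\le\frac{(1-3y)^2}{18}.$$

In this range, $y+d\le3y-6y^2\le3/8$. Thus $P\le1+\frac38+\frac1{72}<\frac32$, and $8P^2<18$. Furthermore, $2+2y-16y^2\ge8/9$ on $[0,1/3]$, so the expansion of $\Phi$ gives
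$$\Phi-(1-3y)^2\ge d\,(2+2y-16y^2-2d)\ge0.$$
By (9), $s_1V\ge7/8+(1-3y)^2/18\ge7/8+\eta$. Finally, since $\eta\le1/18$,
$$s_2V=(1-\eta)\,s_1V\ge(1-\eta)\Big(\frac78+\eta\Big)=\frac78+\eta\Big(\frac18-\eta\Big)\ge\frac78.\qquad∎$$
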